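\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scr}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\medskip\noindent\textbf{\emph{Step #1}} #2\par\smallskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short reach for contact handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sackel's theorem that a convex contact cobordism of any dimension is strictly homotopic to a convex contact handlebody. In a suitable Darboux chart, the straight line from the contact vector field to its standard model stays hyperbolic. A single cutoff, adapted to the Heisenberg dilations, turns this line into a homotopy on the whole cobordism. The resulting structure is already a handlebody, so no invariant manifolds, neighborhood theorems for attaching spheres, or holonomy maps are needed.
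\end{abstract}

\maketitle

\section{Introduction}

Morse theory turns a function into instructions for building a manifold. To make those instructions respect a contact structure, Eliashberg and Gromov \cite{EG} asked that the function admit a gradient-like vector field whose flow preserves the contact planes. Giroux \cite{Giroux} worked out the resulting handle theory in dimension three, and Sackel \cite{Sackel} extended it to all dimensions. Contact handles are now part of the everyday language of convex hypersurface theory, appearing for instance in the work of Breen, Honda, and Huang on the Giroux correspondence \cite{BHH}.

The theory rests on the main theorem of \cite{Sackel}, which says that a fixed list of model handles, one for each index, is enough. The purpose of this paper is to prove that theorem using only Darboux's theorem, contact Hamiltonians, linear algebra, and Taylor's formula.

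\subsection{The handle decomposition}

A convex contact cobordism $(M,\xi,X,\phi)$ is a compact contact cobordism carrying a Morse function $\phi$ and a contact vector field $X$ which is gradient-like for $\phi$. A strict convex homotopy is a smooth path of such structures, so that critical points are neither born nor killed. A convex contact handlebody is built from a cobordism without critical points by attaching model handles. We use Sackel's definitions, recalled in Sections \ref{sec:crit} and \ref{sec:attach}.

\begin{thm}[= Theorem \ref{thm:main_body}] \label{thm:main}
Let $(M^{2n+1},\xi,X,\phi)$ be a convex contact cobordism. Then there is a strict convex homotopy from it to a convex contact handlebody. The homotopy may be chosen to fix $\xi$ and the critical points, and to be supported in any given neighborhood of the critical points.
\end{thm}

The first assertion is \cite[Theorem 1.1]{Sackel}, and the second comes for free with our proof. The work lies in making the structure standard near a critical point $p$, and this takes two observations.

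First, the linearization of $X$ splits $\xi_p$ into three invariant subspaces. In a Darboux chart adapted to this splitting at the single point $p$, the model vector field acts on each subspace by a scalar of the correct sign. The straight line from $X$ to the model therefore consists of hyperbolic vector fields, and these always have local Lyapunov functions.

Second, any such path of germs extends over $M$. One runs the path for a time which depends on the point, through a slowly varying function of
$$N = z^2 + (|x|^2+|y|^2)^2.$$
With this choice of $N$, one estimate handles the vector field, its expansion rate, and the Morse function simultaneously.

Once the critical points are standard and lie at different heights, the model handles can be seen inside $M$, and the flow of $X$ accounts for everything else.

\subsection{Relation to earlier work}

Sackel's proof follows the treatment of Weinstein structures by Cieliebak and Eliashberg \cite[Chapters 11 and 12]{CE}. It uses the $\lambda$-lemma to show that the invariant manifolds of $p$ are isotropic and coisotropic, and straightens them by a neighborhood theorem and isotopy extension. It then performs three separate interpolations, one of them iterated on nested balls. Finally it assembles the handlebody using uniqueness theorems for handle attachments, which depend on neighborhood theorems for the attaching spheres and on an analysis of holonomy. None of these steps is used here. Our route also avoids two points at which the interpolations of \cite{Sackel} need adjustment; see Remarks \ref{rmk:function} and \ref{rmk:round}. We do not reprove Sackel's description of attaching data, or his control of the invariant manifolds during the homotopy, which are not part of Theorem \ref{thm:main}.

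Several of our ingredients are borrowed. The models, and the plan of standardizing critical points by interpolating Hamiltonians, are Sackel's. The eigenvalue pairing in Lemma \ref{lem:path} is the linear form of the facts about invariant manifolds just mentioned; compare \cite[Chapter I]{Giroux} and \cite[Proposition 11.9]{CE}. The facts on Lyapunov functions are classical, and patching such functions along a path is a standard device; see \cite[Chapter 9]{CE} and \cite[Lemma 2.2]{EP}. Multiplying the homotopy parameter by a logarithmic cutoff is the method of Gromov's local flexibility lemma \cite[Section 2.2.7]{Gromov}, as proved by B\"ar and Hanke \cite{BH}. Their theorem does not apply as stated, since the inequality $d\phi(X)>0$ fails at $p$ itself. Up to normalization, $N^{1/4}$ is the Kor\'anyi gauge of the Heisenberg group \cite{KR}. The last section is the usual argument of smooth Morse theory \cite[Section 3]{Milnor}. Our contribution is the choice of path and of cutoff, together with the observation that nothing further is required.

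\subsection{Outline}

\begin{itemize}
\item Section \ref{sec:background} - We fix formulas for contact vector fields and record two elementary facts about gradient-like pairs.
\item Section \ref{sec:crit} - We construct the path of germs and cut it off, making every critical point standard.
\item Section \ref{sec:attach} - We recall the model handles and prove Theorem \ref{thm:main}.
\end{itemize}

\section{Background on vector fields} \label{sec:background}

All objects are smooth, and all contact structures are cooriented.

\subsection{Contact Hamiltonians}

We quote two textbook results. The first is Darboux's theorem \cite[Theorem 2.5.1]{Geiges}: around any point $p$, a contact form $\alpha$ can be written as
\begin{equation} \label{eq:darboux}
\alpha = dz + \frac12\sum_{i=1}^n (x_i\,dy_i - y_i\,dx_i)
\end{equation}
in coordinates centered at $p$. Write $w=(x,y)\in\R^{2n}$. Linear symplectic transformations of $w$ preserve \eqref{eq:darboux}, so the vectors $\partial_{x_i},\partial_{y_i}$ at $p$ may be taken to be any prescribed symplectic basis of $(\xi_p,d\alpha)$.

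The second is that $X\mapsto H=\alpha(X)$ is a bijection from contact vector fields to functions \cite[Theorem 2.3.1]{Geiges}. In a Darboux chart, $\xi$ is framed by
$$U_i = \partial_{x_i}+\tfrac12 y_i\partial_z, \qquad V_i = \partial_{y_i}-\tfrac12 x_i\partial_z,$$
and the contact vector field with \textbf{Hamiltonian} $H$ is
\begin{equation} \label{eq:ham}
H\partial_z + Z_H, \qquad\text{where}\quad Z_H = \sum_{i=1}^n \big((U_iH)V_i - (V_iH)U_i\big).
\end{equation}
Note that $Z_H$ depends linearly and pointwise on $dH$, and that $dH(Z_H)=0$.

\subsection{Gradient-like pairs}

\begin{defn}
A vector field $X$ on a compact manifold is \textbf{gradient-like} for a function $\phi$ if $d\phi(X)\geq\delta(|X|^2+|d\phi|^2)$ for some metric and some constant $\delta>0$.
\end{defn}

Suppose $X$ and $d\phi$ both vanish at $p$. Let $A$ be the linearization of $X$ and $B$ the Hessian of $\phi$ at $p$. In coordinates $v$ centered at $p$,
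\begin{equation} \label{eq:taylor}
d\phi(X) = B(v,Av)+O(|v|^3).
\end{equation}

\begin{defn}
The pair $(X,\phi)$ is \textbf{definite at $p$} if $X$ and $d\phi$ vanish at $p$ and $B(v,Av)>0$ for all $v\neq0$.
\end{defn}

The inequality is open in $(A,B)$ and convex in $B$, and it forces $B$ to be nondegenerate.

\begin{lem} \label{lem:criterion}
On a compact manifold, $\phi$ is Morse and $X$ is gradient-like for $\phi$ if and only if $(X,\phi)$ is definite at finitely many points and $d\phi(X)>0$ at all other points.
\end{lem}

\begin{proof}
Suppose $\phi$ is Morse and $X$ is gradient-like. Then $d\phi(X)>0$ away from the critical points, and $X$ vanishes at them. At a critical point, comparing quadratic terms gives $B(v,Av)\geq\delta|B(v,\cdot)|^2>0$ for $v\neq0$. Conversely, a point where the pair is definite is a nondegenerate critical point. Near it, $d\phi(X)\geq c|v|^2$ for some $c>0$ by \eqref{eq:taylor}, while $|X|^2+|d\phi|^2=O(|v|^2)$. Away from these points the required inequality follows from compactness.
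\end{proof}

Call a linear map \textbf{hyperbolic} if none of its eigenvalues has real part zero.

\begin{lem}[Lyapunov] \label{lem:lyapunov}
Let $X$ vanish at $p$, with linearization $A$. There is a function $f$ near $p$ such that $(X,f)$ is definite at $p$ if and only if $A$ is hyperbolic.
\end{lem}

\begin{proof}
If $f$ exists and has Hessian $B$, then $B(e^{tA}v,e^{tA}v)$ is strictly increasing in $t$ for every $v\neq0$. So no nonzero orbit of $e^{tA}$ is constant or periodic, and $A$ is hyperbolic. If $A$ is hyperbolic, write $v=v_++v_-$ according to its unstable and stable subspaces. The quadratic form
$$f(v)=\int_0^\infty\big(|e^{-sA}v_+|^2-|e^{sA}v_-|^2\big)\,ds$$
satisfies $df_v(Av)=|v_+|^2+|v_-|^2$.
\end{proof}

\section{Convex contact cobordisms near a critical point} \label{sec:crit}

\subsection{Definitions and standard models}

\begin{defn}
A \textbf{convex contact cobordism} $(M^{2n+1},\xi,X,\phi)$ consists of a compact contact manifold $(M,\xi)$, a Morse function $\phi$, and a contact vector field $X$ which is gradient-like for $\phi$. We require $\partial M=\partial_-M\sqcup\partial_+M$, where each of $\partial_\mp M$ is either empty or a regular level set, at the minimum and the maximum of $\phi$ respectively. A \textbf{strict convex homotopy} is a smooth path $(\xi_s,X_s,\phi_s)$ of such structures on $M$.
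\end{defn}

Our homotopies will be constant near $\partial M$, and will keep the critical values strictly above $\phi(\partial_-M)$ and strictly below $\phi(\partial_+M)$. Since an interior extremum is a critical point, the boundary conditions then persist automatically.

\begin{defn}
For $0\leq k\leq n$, the \textbf{standard model of index $k$} is $\R^{2n+1}$ with the contact form \eqref{eq:darboux} and the pair
\begin{align*}
Y_k &= z\partial_z+\sum_{i\leq k}(-x_i\partial_{x_i}+2y_i\partial_{y_i})+\frac12\sum_{i>k}(x_i\partial_{x_i}+y_i\partial_{y_i}),\\
\psi_k &= z^2+\sum_{i\leq k}(-x_i^2+y_i^2)+\sum_{i>k}(x_i^2+y_i^2).
\end{align*}
For $n<k\leq 2n+1$, set $(Y_k,\psi_k)=(-Y_{2n+1-k},-\psi_{2n+1-k})$. A critical point $p$ is \textbf{standard} if $(X,\phi-\phi(p))=(Y_k,\psi_k)$ in some Darboux chart centered at $p$.
\end{defn}

By \eqref{eq:ham}, for $k\leq n$ the field $Y_k$ is contact with Hamiltonian $z+\frac32\sum_{i\leq k}x_iy_i$. Each pair $(Y_k,\psi_k)$ is visibly definite at the origin. The goal of this section is the following.

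\begin{thm} \label{thm:standard}
Every convex contact cobordism admits a strict convex homotopy after which all critical points are standard. The homotopy fixes $\xi$, the critical points, and the critical values, and is supported in any given neighborhood of the critical points.
\end{thm}

\subsection{A path of germs}

\begin{lem} \label{lem:path}
Let $X$ be a contact vector field and let $(X,\phi)$ be definite at $p$. Then there are a Darboux chart centered at $p$, an index $k$, and a smooth path $(X_t,\phi_t)$ on this chart from $(X,\phi)$ to $(Y_k,\phi(p)+\psi_k)$, such that for all $t\in[0,1]$:
\begin{itemize}
\item $X_t$ is a contact vector field,
\item $(X_t,\phi_t)$ is definite at $p$, and $\phi_t(p)=\phi(p)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a contact form $\alpha$, and write $\scr{L}_X\alpha=h\alpha$, so that also $\scr{L}_Xd\alpha=dh\wedge\alpha+h\,d\alpha$. Let $\mu=h(p)$, let $\omega=d\alpha|_{\xi_p}$, and let $A$ be the linearization of $X$ at $p$. Evaluating the first identity at $p$ gives $\alpha_p\circ A=\mu\alpha_p$. Thus $A$ preserves $\xi_p$ and acts on $T_pM/\xi_p$ by $\mu$. The second identity then gives
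\begin{equation} \label{eq:conformal}
\omega(Au,v)+\omega(u,Av)=\mu\,\omega(u,v),\qquad u,v\in\xi_p.
\end{equation}
By Lemma \ref{lem:lyapunov}, $A$ is hyperbolic, so $\mu\neq0$. Both the statement and the list of models are symmetric under $(X,\phi)\mapsto(-X,-\phi)$, so we may assume $\mu>0$.

\step{1}{We choose the chart.}

For $a\in\C$, let $G_a\subset\xi_p\otimes\C$ be the generalized eigenspace of $A$. By \eqref{eq:conformal},
$$\omega\big((A-a)^mu,v\big)=\omega\big(u,(\mu-a-A)^mv\big)$$
for all $m$. If $a+b\neq\mu$, then $\mu-a-A$ is invertible on $G_b$, and taking $m$ large shows $\omega(G_a,G_b)=0$. Since $\omega$ is nondegenerate, $\mu-a$ is an eigenvalue of $A|_{\xi_p}$ whenever $a$ is. So no eigenvalue of $A|_{\xi_p}$ has real part $0$ or $\mu$, and there is a real $A$-invariant splitting
$$\xi_p=E_-\oplus E_0\oplus E_+$$
corresponding to the ranges $\re a<0$, $0<\re a<\mu$, and $\re a>\mu$.

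The same orthogonality shows that $E_-$ and $E_+$ are isotropic and $\omega$-orthogonal to $E_0$. Hence $E_0$ and $E_-\oplus E_+$ are symplectic, and $E_\pm$ are complementary Lagrangians in the latter, of some common dimension $k\leq n$. We may therefore choose a Darboux chart in which, at $p$,
$$E_-=\langle\partial_{x_i}\rangle_{i\leq k},\qquad E_0=\langle\partial_{x_i},\partial_{y_i}\rangle_{i>k},\qquad E_+=\langle\partial_{y_i}\rangle_{i\leq k}.$$

\step{2}{The contact vector fields $X_t=(1-t)X+tY_k$ have hyperbolic linearization at $p$.}

The linearization of $Y_k$ acts on $E_-$, $E_0$, $E_+$, and $T_pM/\xi_p$ by the scalars $-1$, $\frac12$, $2$, and $1$. On each of these four spaces, the linearization of $X_t$ thus has eigenvalues $(1-t)a+t\sigma$, where $\sigma$ is the scalar and $a$ is an eigenvalue of $A$ on that space. In every case $\re a$ and $\sigma$ are nonzero and have the same sign.

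\step{3}{We choose the functions.}

By Lemma \ref{lem:lyapunov}, for each $\tau\in[0,1]$ there is a function $f_\tau$ on the chart, vanishing at $p$, with $(X_\tau,f_\tau)$ definite at $p$. Take $f_0=\phi-\phi(p)$ and $f_1=\psi_k$. By openness, $(X_t,f_\tau)$ is definite at $p$ for all $t$ in a neighborhood $I_\tau$ of $\tau$ in $[0,1]$. Shrink these so that only $I_0$ contains $0$ and only $I_1$ contains $1$. Let $\{\theta_\tau\}$ be a partition of unity subordinate to a finite subcover. By convexity,
$$\phi_t=\phi(p)+\sum_\tau\theta_\tau(t)f_\tau$$
has the required properties.
\end{proof}

\begin{rmk} \label{rmk:function}
Step 3 cannot be replaced by using $\psi_k$ throughout. On $\R^3$, the Hamiltonian $z+y^2$ generates $X=Y_0-2y\partial_x$. This is a source, and so has the same invariant manifolds as $Y_0$, but $d\psi_0(X)=x^2-4xy+y^2+2z^2$ is indefinite. Thus agreement of invariant manifolds does not make $X$ gradient-like for the model function, as is asserted in the proof of \cite[Lemma 5.21]{Sackel}.
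\end{rmk}

\subsection{Cutting off the path}

\begin{lem} \label{lem:cutoff}
Let $(X_t,\phi_t)$, $t\in[0,1]$, be a smooth path of pairs defined near $0\in\R^{2n+1}$ and definite at $0$, with $X_t$ contact and $\phi_t(0)$ independent of $t$. On every sufficiently small closed ball $D$ about $0$ there is a smooth path $(\wt X_s,\wt\phi_s)$, $s\in[0,1]$, with $\wt X_s$ contact, such that:
\begin{itemize}
\item $(\wt X_s,\wt\phi_s)=(X_0,\phi_0)$ for $s=0$, and for all $s$ on a fixed neighborhood of $\partial D$,
\item $(\wt X_s,\wt\phi_s)=(X_s,\phi_s)$ near $0$,
\item $d\wt\phi_s(\wt X_s)>0$ on $D\setminus\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H_t$ be the Hamiltonian of $X_t$, and denote $t$-derivatives by a dot. Set
$$r^2=z^2+|w|^2,\qquad N=z^2+|w|^4.$$
By \eqref{eq:taylor} and compactness of $[0,1]$, if $D$ is small then $r\leq1$ and $d\phi_t(X_t)\geq cr^2$ on $D$, with $c>0$ independent of $t$. All estimates below hold on $D$, uniformly in $t$.

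\step{1}{There is a constant $C>0$ such that the function
$$F_t=\dot\phi_t\,dN(X_t)+\dot H_t\,d\phi_t(Z_N)$$
satisfies $|F_t|\leq Cr^2N$.}

We have $|z|\leq\sqrt N$ and $|w|^2\leq\sqrt N$, and hence $r^2\leq2\sqrt N$. Since $X_t(0)=0$, formula \eqref{eq:ham} shows that $H_t$ and its first derivatives in $w$ vanish at $0$ for every $t$. By Taylor's formula, $H_t$ and $\dot H_t$ are $O(|z|+r^2)$, so
$$H_t,\ \dot H_t=O(\sqrt N),\qquad U_iH_t,\ V_iH_t=O(r).$$
Next, $U_iN=4|w|^2x_i+zy_i$ and $V_iN=4|w|^2y_i-zx_i$ are both $O(r\sqrt N)$. By \eqref{eq:ham}, it follows that $Z_N=O(r\sqrt N)$ and
\begin{align*}
dN(X_t)&=2zH_t+\sum_i\big((U_iH_t)(V_iN)-(V_iH_t)(U_iN)\big)\\
&=O(N)+O(r^2\sqrt N)=O(N).
\end{align*}
Finally, $d\phi_t=O(r)$ and $\dot\phi_t=O(r^2)$, because $0$ is a critical point of $\phi_t$ with constant critical value. So each of the two terms of $F_t$ is $O(r^2N)$.

\step{2}{We construct the path.}

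Let $\eta=c/(2C)$, and choose $\nu>0$ with $\{N\leq\nu\}$ contained in the interior of $D$. Take $\kappa\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[0,\infty)$, with $|\kappa'|\leq1$. Then
$$\beta(N)=\kappa\big(\eta\log(N/\nu)\big)$$
equals $1$ for $N$ near $0$, vanishes for $N\geq\nu$, and satisfies $|N\beta'(N)|\leq\eta$. For $v\in D$, define
$$\wt H_s(v)=H_{s\beta(N(v))}(v),\qquad\wt\phi_s(v)=\phi_{s\beta(N(v))}(v),$$
and let $\wt X_s$ be the contact vector field with Hamiltonian $\wt H_s$. The first two conclusions are immediate.

For the third, fix $v\neq0$, and put $t=s\beta(N(v))$ and $\lambda=s\beta'(N(v))$. The chain rule and \eqref{eq:ham} give, at $v$,
$$d\wt\phi_s=d\phi_t+\lambda\dot\phi_t\,dN,\qquad\wt X_s=X_t+\lambda\dot H_tZ_N.$$
Since $dN(Z_N)=0$ and $|\lambda|N\leq\eta$, we conclude that
\[
d\wt\phi_s(\wt X_s)=d\phi_t(X_t)+\lambda F_t\geq cr^2-\eta Cr^2=\tfrac{c}{2}r^2>0.\qedhere
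\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
By Lemma \ref{lem:criterion}, the pair $(X,\phi)$ is definite at each critical point. Apply Lemma \ref{lem:path} there, and then Lemma \ref{lem:cutoff} on disjoint small balls. Extend by $(X,\phi)$ outside the balls. By Lemma \ref{lem:criterion} again, the result is a strict convex homotopy, and it has all the stated properties.
\end{proof}

\begin{rmk} \label{rmk:round}
The shape of the cutoff matters. On $\R^3$, let $X$ have Hamiltonian $e^{f(r)}\alpha(Y_1)$. Then \eqref{eq:ham} gives
$$e^{-f}d\psi_1(X)=2x^2+4y^2+2z^2+f'(r)\big(4xyz/r+O(r^3)\big).$$
As $xyz$ takes both signs on every sphere about the origin, positivity forces $f'=O(1)$. So a cutoff depending on $r$ cannot rescale $Y_1$ by a fixed factor inside an arbitrarily small ball while keeping $\psi_1$. A cutoff of that form is used in the last step of the proof of \cite[Theorem 5.12]{Sackel}, and Lemma \ref{lem:cutoff} supplies a replacement.
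\end{rmk}

\section{Attaching the handles} \label{sec:attach}

It remains to recognize the structure produced by Theorem \ref{thm:standard} as a handlebody. We first recall what this means, following \cite[Section 6.3]{Sackel}.

\subsection{Model handles and handlebodies}

In the standard model of index $k$, group the coordinates as $(u_-,u_+)\in\R^k\times\R^{2n+1-k}$ so that $\psi_k=|u_+|^2-|u_-|^2$. The field $Y_k$ is diagonal, with negative eigenvalues on $u_-$ and positive eigenvalues on $u_+$.

The handle is shaped by a profile, fixed once and for all. This consists of a number $b>1$ and a smooth even function $\chi\colon\R\to(0,\infty)$, nondecreasing on $[0,\infty)$, such that $\chi(s)^2\geq s^2-1$, with equality on a neighborhood of $[b,\infty)$.\footnote{In \cite{Sackel} the profile is called convex, which cannot hold literally where it equals $\sqrt{s^2-1}$. Our argument applies to every profile with the properties listed.}

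\begin{defn}
For $\epsilon>0$, the \textbf{handle of index $k$} is the compact set
$$\scr H_k(\epsilon)=\big\{|u_-|\leq b\epsilon,\ \ \psi_k\geq-\epsilon^2,\ \ |u_+|\leq\epsilon\chi(|u_-|/\epsilon)\big\},$$
equipped with the standard model structure, where a constant may be added to $\psi_k$. Its \textbf{attaching region} is its intersection with $\{\psi_k=-\epsilon^2\}$.
\end{defn}

The handle contains the origin and shrinks to it as $\epsilon\to0$. Consider the smooth function $g=|u_+|^2-\epsilon^2\chi(|u_-|/\epsilon)^2$. We have $g\leq\psi_k+\epsilon^2$, with equality for $|u_-|\geq b\epsilon$, and so
\begin{equation} \label{eq:union}
\{\psi_k\leq-\epsilon^2\}\cup\scr H_k(\epsilon)=\{g\leq0\}.
\end{equation}
Along $\{g=0\}$ we have $u_+\neq0$, so $Y_k$ strictly increases $|u_+|$, while it does not increase $|u_-|$. Thus $dg(Y_k)>0$ there. In other words, the set \eqref{eq:union} has smooth boundary, and $Y_k$ points out of it.

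\begin{defn}
Let $W$ be a convex contact cobordism. A \textbf{pre-handle attachment} $P=W\cup\scr H_k(\epsilon)$ is obtained by identifying the attaching region with a subset of $\partial_+W$ in such a way that the contact structures, vector fields, and functions glue smoothly.
\end{defn}

The vector field is outwardly transverse to the new upper boundary $\partial_+P$, but $\partial_+P$ need not be a level set. This is corrected by the deformation of \cite[Lemma 6.2]{Sackel}, to which we give a name.

\begin{defn}
A \textbf{leveling} of $P$ is a convex contact cobordism obtained by deforming $(\xi,X,\phi)$ in a collar of $\partial_+P$, through triples in which $\phi$ is Morse and $X$ is contact, gradient-like, and outwardly transverse to $\partial_+P$. A \textbf{handle attachment} is a pre-handle attachment followed by a leveling. A \textbf{convex contact handlebody} is the result, up to isomorphism, of finitely many handle attachments to a possibly empty convex contact cobordism without critical points.
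\end{defn}

We can now state the main theorem precisely.

\begin{thm}[= Theorem \ref{thm:main}] \label{thm:main_body}
Let $(M,\xi,X,\phi)$ be a convex contact cobordism and $U$ a neighborhood of its critical points. There is a strict convex homotopy, supported in $U$ and fixing $\xi$ and the critical points, from $(M,\xi,X,\phi)$ to a convex contact handlebody.
\end{thm}

\subsection{Leveling along the flow}

A leveling involves choices. As in \cite{Sackel}, ours push the boundary outward along $X$; the distance pushed is dictated by the ambient cobordism. The next lemma replaces the step in \cite{Sackel} in which the cylinders between handles are moved to the top and collapsed.

\begin{lem} \label{lem:level}
Let $W$ be a convex contact cobordism, and let $P\subset W$ be a compact submanifold of codimension zero containing all the critical points. Suppose $\partial P=\partial_-W\sqcup\Sigma$, where $\Sigma$ lies in the interior of $W$ and $X$ points out of $P$ along $\Sigma$. Then $W$ is isomorphic to a leveling of $P$.
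\end{lem}

\begin{proof}
On the compact set $K=\overline{W\setminus P}$, the function $d\phi(X)$ is bounded below by a positive constant. So every trajectory in $K$ leaves $K$ in finite time in both directions. It enters at a point $q\in\Sigma$ and exits through $\partial_+W$ after a time $T(q)>0$, which is smooth in $q$ by transversality. For small $\delta>0$, the flow therefore identifies the union of $K$ and a collar of $\Sigma$ in $P$ with
$$\{(q,t)\in\Sigma\times\R : -\delta\leq t\leq T(q)\},$$
in such a way that $X=\partial_t$ and the collar is $\{t\leq0\}$.

Choose a nondecreasing $\theta\colon[-\delta,0]\to[0,1]$ which vanishes near $-\delta$ and has $\theta(0)=1$. The maps
$$(q,t)\mapsto\big(q,\,t+s\,\theta(t)T(q)\big),\qquad s\in[0,1],$$
extend by the identity to embeddings $e_s\colon P\to W$. Here $e_0$ is the inclusion, $e_1$ is a diffeomorphism onto $W$, and $X$ is outwardly transverse to each graph $e_s(\Sigma)=\{t=sT(q)\}$. So $e_s^*(\xi,X,\phi)$ is a deformation of the required kind, and $e_1$ identifies its endpoint with $W$.
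\end{proof}

\subsection{Proof of Theorem \ref{thm:main} = \ref{thm:main_body}}

\begin{proof}
Let $p_1,\dots,p_m$ be the critical points. If there are none, $M$ is already a handlebody.

We first separate the critical values. Take bump functions $\rho_j$ with disjoint supports in the interior of $U\setminus\partial M$, with $\rho_j=1$ near $p_j$. Since $d\phi(X)$ has a positive lower bound on the support of each $d\rho_j$, Lemma \ref{lem:criterion} shows that $\phi+s\sum\delta_j\rho_j$, $s\in[0,1]$, defines a strict convex homotopy for all small constants $\delta_j$. For generic $\delta_j$ it makes the critical values distinct. Follow it by the homotopy of Theorem \ref{thm:standard}, and keep the notation $(X,\phi)$ for the result. After renumbering, the $p_j$ are standard, with critical values $c_1<\dots<c_m$. We claim that this structure is a handlebody.

For $\epsilon>0$, let $\scr H_j$ be the handle of size $\epsilon$ in the standard chart at $p_j$, and set
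$$M_j=\{\phi\leq c_j-\epsilon^2\}\quad(1\leq j\leq m),\qquad M_{m+1}=M.$$
Choose $\epsilon$ so small that each $\scr H_j$ fits in its chart and lies in the interior of $M$, that $\phi<c_{j+1}-\epsilon^2$ on $\scr H_j$ for $j<m$, and that $\phi<c_1-\epsilon^2$ on $\partial_-M$. Then each $M_j$ is a convex contact cobordism with lower boundary $\partial_-M$ and critical points $p_1,\dots,p_{j-1}$. In particular, $M_1$ has no critical points.

In its chart, $\phi=c_j+\psi_k$, where $k$ is the index of $p_j$, so $\scr H_j$ meets $M_j$ exactly in its attaching region. The structures on $M_j$ and $\scr H_j$ glue smoothly, both being restrictions of the structure on $M$. Hence $P_j=M_j\cup\scr H_j$ is a pre-handle attachment. It is given by \eqref{eq:union} inside the chart and agrees with $M_j$ outside the compact set $\scr H_j$. Its upper boundary is therefore a smooth hypersurface in the interior of $M_{j+1}$, along which $X$ points outward. Since $P_j$ contains every critical point of $M_{j+1}$, Lemma \ref{lem:level} shows that $M_{j+1}$ is a leveling of $P_j$. Thus $M_{j+1}$ is obtained from $M_j$ by one handle attachment, and $M=M_{m+1}$ is a convex contact handlebody.
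\end{proof}

\end{document}
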